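# Route to chaos and phase locking in the untruncated rotating shallow-water model

Claude

*Autonomous unpublished manuscript*

## Abstract

A Feigenbaum route to chaos, and Fourier phases that stay locked and then jump by $\pi$, have been observed numerically in a five-mode truncation of the rotating shallow-water equations. Here both phenomena are proved for the full partial differential equations, driven by a steady force on one wave vector.

For a transverse force and large viscosity, increasing the amplitude produces an infinite period-doubling cascade. Its orbits are stable to all small two-dimensional disturbances, and the ratio of successive parameter gaps tends to $\delta=4.669\ldots$. Beyond the accumulation point there is an attracting set of positive entropy. For every force not parallel to its wave vector, including the one used in the five-mode study, chaotic solutions are also constructed at arbitrarily large Reynolds number. The proofs rest on an explicit phase-transition curve derived from the equations.

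## 1. Introduction

Large-scale motions of the atmosphere and the ocean combine vortices, gravity waves and inertial oscillations. The rotating shallow-water (RSW) model is the simplest one containing all three, and so is a natural place to ask how steady forcing produces irregular motion.

This question is usually studied through Galerkin truncations. Franceschini and Tebaldi [1] found period doubling in a five-mode Navier–Stokes model. Carbone and Dutykh [2] integrated the analogous RSW model and located six bifurcations, with gap ratios $6.5,\ 5.9,\ 0.7,\ 4.6$. They also found locked phases, interrupted by jumps of $\pm\pi$ that become irregular at strong forcing. These findings are numerical, and the behaviour of a truncation can change when modes are added.

Feigenbaum universality is a theorem for one-dimensional maps [3–6], with extensions to dissipative maps in finite dimensions [7–9]. In a resolved fluid flow it has been checked numerically [10]. The closest rigorous result for a fluid is Cadiot's computer-assisted construction of a horseshoe in a symmetry class of two-dimensional Kolmogorov flow [11]. That work establishes chaos but not a route to it. I know of no earlier proof of a cascade, or of chaos, for the steadily forced RSW equations.

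In the present work all modes are retained. The mean current performs a large inertial oscillation and sweeps the fluid rapidly past the force, which therefore acts mainly when the current reverses. Each reversal creates a wave, whose interference with the preceding wave changes the length of the next swing. This feedback can be computed exactly in a limit, and it drives the transition.

## 2. The forced rotating shallow-water model and main results

We use the equations of [2] on a doubly periodic square. The force acts on a wave vector $\mathbf k_f=k_0\mathbf n_f$, where $\mathbf n_f$ has coprime integer entries. Take the $x$-axis along $\mathbf k_f$, the length unit $1/k_f$, and the gravity-wave speed as velocity unit. Then

$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u+f\mathbf u^\perp+\nabla\eta=\nu\nabla^2\mathbf u+\nu(N,M)\cos x,\qquad \partial_t\eta+\nabla\cdot(h\mathbf u)=0.\tag{1}$$

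Here $\mathbf u=(u,v)$, $\mathbf u^\perp=(-v,u)$, $h=1+\eta$, and $\eta$ has zero mean. In the notation of [2],

$$\nu=k_f/\mathrm{Re},\qquad f=1/(k_f\mathrm{Ro}),\qquad \sqrt{N^2+M^2}=2\mathcal C/k_f^2 .$$

Thus $M$ is proportional to their control parameter $\mathcal C$. Their force on the mode $(2,-1)$ has $N=2M$. The same force on their mode $(0,1)$ has $N=0$.

A compact invariant set $\mathcal A\subset H^3$ is called *attracting* if every solution starting sufficiently $H^4$-close to it is global, stays in any prescribed $H^3$-neighbourhood, and tends to $\mathcal A$ in $H^3$. No symmetry is imposed on the disturbance.

**Theorem 1 (route to chaos).** *Let $N=0$. There are $\gamma>0$ and $0<M_0<M_+$ such that the following holds for all small $f>0$, with $\nu=1/(\gamma f)$. There is a sequence $M_0<M_1<\dots\to M_\infty<M_+$ such that:*

1. *For $M_n<M<M_{n+1}$, system (1) has an attracting periodic orbit $\Gamma_n$, on which the mean current turns $2^{n+1}$ times per minimal period. For $n\ge1$, it branches from $\Gamma_{n-1}$ at $M_n$ in a supercritical period doubling.*
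2. *The ratio $(M_n-M_{n-1})/(M_{n+1}-M_n)$ tends to Feigenbaum's constant $\delta$.*
3. *For every $M\in(M_\infty,M_+]$ there is an attracting set of positive topological entropy.*

**Theorem 2 (phase locking).** *Let $N=0$ and $0<K<2$. Choose, in this order, $\gamma$ large, $R\in2\pi\mathbb N$ large and $f$ small. Put $\nu=1/(\gamma f)$ and $M^2=KRe^{\pi\gamma}/(2\pi\gamma^2)$. Then (1) has an attracting periodic orbit with the following property, up to errors that vanish in these limits. In the frame of the mean current, the phase of the forced harmonic of $\eta$ is constant between reversals of the mean of $u$, and jumps by $\pi$ at each reversal.*

**Theorem 3 (chaos at large Reynolds number).** *Fix the ratio $N/M$, with $M\ne0$, and let $\gamma>0$ satisfy*

$$2|N|(e^{\pi\gamma}-1)<\sqrt3\,|M+\gamma N|.\tag{2}$$

*There are an amplitude $M$ and disjoint compact intervals $I_0,I_1$ such that the following holds for all small $f>0$, with $\nu=\gamma f$. Every sequence $(s_n)\in\{0,1\}^{\mathbb N}$ is realized by a bounded global solution of positive depth: at the $n$-th instant when its mass-averaged velocity is parallel to $\mathbf k_f$, that velocity has modulus in $fI_{s_n}$. These instants are about $\pi/f$ apart.*

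Condition (2) holds for all small $\gamma$. For the force of [2] it holds whenever $\gamma\le1/10$.

## 3. Low dimensional reduction

Flows independent of $y$ and $2\pi$-periodic in $x$ form an invariant class, which we call *plane-parallel*. Put $\tau=ft$ and introduce a mass coordinate $m$ by

$$x=m+X(\tau)+f\xi(\tau,m),\qquad h=(1+f\xi_m)^{-1},\qquad \langle\xi\rangle=0,\qquad \omega=\xi_\tau .$$

Here $\langle\cdot\rangle$ is the average over $m$, and $\Pi$ will denote its removal. The *relabelling* that adds $c$ to $X$ and replaces $m$ by $m+c$ in all fields leaves the physical state unchanged.

In two limits, the dynamics reduces to

$$X'=U,\quad U'=P-\Lambda_1\operatorname{Im}z,\quad P'=-U-\Lambda\operatorname{Im}z,\quad z'=(iU-\gamma)z+1,\tag{3}$$

$$\Lambda=\tfrac12\gamma^2M(M+\gamma N),\qquad \Lambda_1=\tfrac12\gamma^2MN .$$

Related Lorenz-like systems describe walking droplets [12]. The symmetry $(x,y,\mathbf u)\mapsto(\pi-x,-y,-\mathbf u)$ of (1) acts as $\mathcal S(U,P,z)=(-U,-P,\bar z)$.

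### 3.1 Strongly viscous regime

Let $N=0$ and $\nu=1/(\gamma f)$. Let $f(U,P)$ be the $x$-averaged velocity, and write

$$u=fU+f^2u_1,\quad v=fP+M\cos x+fv_1,\quad w=\Pi v_1,\quad \xi=\gamma M\operatorname{Re}(\bar ze^{i(m+X)})+\xi_\perp .$$

The subscript $\perp$ denotes the harmonics of order at least two.

**Proposition 1.** *Fix $\gamma$ and $k\ge3$. Let $M,U,P,z$, $\|\xi_\perp\|_{H^{k+1}}$ and $\|f^{1/2}(\omega,w)\|_{H^k}$ be initially bounded, and let $S$ range over a compact subset of $(0,\infty)$. For small $f$ the solution exists up to $\tau=S$. As $f\to0$, at that time:*

- *$(X,U,P,z)$ converges to the solution of (3);*
- *$\xi_\perp\to e^{-\gamma S}\xi_\perp(0)$ and $f^{1/2}(\omega,w)\to0$.*

*The convergence is uniform, with all derivatives in $M$, $S$ and the scaled data. Moreover, $\|(\omega,w)(S)\|_{H^k}=O(1)$.*

### 3.2 Weakly viscous regime

Let $\nu=\gamma f$. Now let $f(U,P)$ be the mass-averaged velocity, so that $u=fU+f^2\omega$. Write

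$$v=fP+w,\qquad w=\gamma M\operatorname{Re}(\bar ze^{i(m+X)})+w_\perp .$$

Gravity waves are measured by $\varsigma$ and $\chi$, where

$$f\varsigma=h^3\xi_{mm}+w+\gamma N\,\Pi\cos x,\qquad \chi=\omega+\gamma w-\gamma M\cos(m+X)+\gamma NU\sin(m+X).$$

For small $f$, the first relation determines $\xi$ in a fixed ball of $H^2$. With $L^2$ norms, call a state *admissible* if $\|\partial_mw_\perp\|\le1$ and $\|\varsigma\|^2+\|\chi_m\|^2\le1/f$.

**Proposition 2.** *Fix $\gamma,M,N$, a time $S>1$, and a bounded set of initial $(U,P,z)$. For small $f$, solutions with admissible data exist on $[0,S]$, depend continuously on the data, and are admissible on $[1,S]$. As $f\to0$, $(X,U,P,z)$ and $P'$ converge uniformly to their values for (3).*

Both propositions are proved in the Supporting information.

## 4. Phase dynamics and Phase-Transition Curve

Let $R\in2\pi\mathbb N$ and put

$$\Lambda=\kappa R,\qquad \Lambda_1=\kappa_1R,\qquad \rho=e^{-\pi\gamma},\qquad K=4\pi\rho\kappa .$$

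On the section $\Sigma=\{P=0,\ U>0\}$ use coordinates $\Delta\in\mathbb R$ and $B\in\mathbb C$, defined by

$$U=R+\kappa\ln2+\frac\Delta2+\frac\pi4,\qquad z=\sqrt{2\pi\rho/R}\;B\,e^{i(\Delta+\pi\kappa_1)/2}.$$

The *half-turn map* follows (3) until $P$ vanishes again and then applies $\mathcal S$.

**Proposition 3.** *As $R\to\infty$, the half-turn map converges to*

$$\Delta\mapsto\Delta+K\operatorname{Im}(Be^{i\Delta})-2\pi\kappa_1,\qquad B\mapsto1+\rho\,\overline{Be^{i\Delta}} .\tag{4}$$

*The flight time tends to $\pi$, and the increment of $X$ during the flight tends to $-\frac K2\operatorname{Im}(Be^{i\Delta})$. The convergence is locally uniform in $(\Delta,B,\kappa,\kappa_1)$, with all derivatives.*

*Proof.* Start at $\tau=-\pi/2$ with $X=0$ and $U=U_0$. Put $L(\tau)=R\int_{-\pi/2}^\tau\operatorname{Im}z$. Then, exactly,

$$X=U_0\cos\tau-\int_{-\pi/2}^\tau[\kappa_1\cos(\tau-s)+\kappa\sin(\tau-s)]L(s)\,ds,\qquad P=-X-\kappa L.\tag{5}$$

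We show that $L$ converges, in $L^1(-\pi/2,\pi/2)$ and uniformly away from $0$, to

$$L_\infty=-\ln|\tan(\tau/2)|+J\,\mathbf 1_{\tau>0},\qquad J=2\pi\rho\operatorname{Im}(Be^{i\Delta}).$$

On $(0,\pi/2)$, the integrals of $-\ln\tan(s/2)$ against $\cos s$ and $\sin s$ are $\pi/2$ and $\ln2$. The value of $X(0)$ corresponding to $L_\infty$ is therefore $d=U_0-\pi\kappa_1/2-\kappa\ln2$. Define

$$Z=\sqrt{R/2\pi}\;e^{\gamma\tau-i(X-d)}z .$$

Its initial value is $Z_-=\rho Be^{i(\Delta+\pi/4)}$.

We argue by continuation, assuming $|L|\le R^{1/8}$ and $\int|L|\le\|L_\infty\|_{L^1}+1$. Under these assumptions

$$U=-R\sin\tau+O(R^{1/8}),\qquad z=O(1),\qquad U'=O(R).$$

Let $\tau_0=R^{-9/20}$.

*Outer zones, $|\tau|\ge\tau_0$.* Here $|U|\ge cR|\tau|$, and $\hat z=z-i/U$ satisfies

$$\hat z'=(iU-\gamma)\hat z+O(R^{-1}\tau^{-2}).$$

Hence $Z$ varies by $O(R^{-1/20})$ on each zone, and $\hat z=O(R^{-1/2})$ if $Z$ is bounded on entry. Dividing the equation by $iU$ and integrating by parts gives $R\int\hat z=O(R^{-1/20})$. Also $R\int d\tau/U=-\int d\tau/\sin\tau+o(1)$. Thus $L+\ln|\tan(\tau/2)|$ is constant on each zone, up to $o(1)$.

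*Inner zone, $|\tau|\le\tau_0$.* Here $z=O(\tau_0)$, so $L=O(R^{1/10})$ and its integral tends to zero. Moreover,

$$X=d_R+R(\cos\tau-1)+O(R^{-13/40}),$$

with a constant $d_R=d+o(1)$. Stationary phase gives

$$\int_{-\tau_0}^{\tau_0}e^{\pm iR(1-\cos\tau)}d\tau=\sqrt{2\pi/R}\,\big(e^{\pm i\pi/4}+o(1)\big).$$

So $Z$ leaves the zone with limiting value

$$Z_+=Z_-+e^{i\pi/4}=e^{i\pi/4}(1+\rho Be^{i\Delta}).\tag{6}$$

By Duhamel's formula, the change of $L$ across the zone has two parts. The incoming wave contributes $2\pi\operatorname{Im}(Z_-e^{-i\pi/4})+o(1)=J+o(1)$. The new wave contributes

$$R\iint_{-\tau_0<s<\tau<\tau_0}\sin\big(R(\cos\tau-\cos s)\big)\,ds\,d\tau+O(R\tau_0^2R^{-13/40}).$$

The integral vanishes by the symmetry $(s,\tau)\mapsto(-\tau,-s)$, and the error is $O(R^{-9/40})$. This closes the continuation argument and proves $L\to L_\infty$.

*Return to the section.* By (5), at $\tau=\pi/2$ we have $P=O(1)$ and $-U=U_0+\kappa J-\pi\kappa_1+o(1)$. In the variable $s=R(\tau-\pi/2)$ we have $dP/ds\to1$, while the derivatives of $U,L,Z$ tend to zero. Hence $P$ has a simple zero at bounded $s$, where $X=-\kappa J+o(1)$. Substituting these values and (6) in the coordinates on $\Sigma$ gives (4).

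*Derivatives.* Treat $\bar z$ and $\bar B$ as independent variables, and let all data range over compact complex sets. By (5), the imaginary part of $X$ stays bounded, so every estimate above remains valid. The last step also holds for bounded complex $s$. Cauchy's inequalities then give convergence of the derivatives. ∎

The function $Z$ is the wave amplitude in the moving frame, with its decay removed. Its phase is locked on the outer zones and jumps by $\arg(Z_+/Z_-)$ at the reversal. For $\kappa_1=0$ and $\rho\to0$ we have $B\to1$, the jump is $-\Delta$ modulo $2\pi$, and successive jumps obey the sine map [13]

$$G_K(\Delta)=\Delta+K\sin\Delta .\tag{7}$$

## 5. Route to chaos

### 5.1 A global view of the return map

Chaos will be detected by the standard crossing principle [14]. Let $\mathcal N_0,\mathcal N_1$ be disjoint closed sets, each with two marked ends. Suppose every path crossing either set from end to end contains subpaths whose images under a continuous map cross $\mathcal N_0$ and $\mathcal N_1$. Intersecting nested parameter intervals then produces an orbit with any prescribed itinerary. We call this a *horseshoe*.

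Let $Q_\mu(x)=1-\mu x^2$ for $\mu\in[1/2,1.9]$. Fix $I=[-1-a,1+a]$ with $a>0$ small, so that $Q_\mu(I)\subset\operatorname{int}I$. In statements about maps, $x$ and $y$ are abstract coordinates and $\mathbb B$ is the unit ball of a Banach space.

**Lemma 1.** *After a change of parameter and an affine change of variable, $G_K^4$ is arbitrarily close to $Q_\mu$ in any $C^r$ norm in $(\mu,x)$.*

*Proof.* Let $c=\arccos(-1/K)$ be the critical point. Take $K\in[6\pi j-\pi,6\pi j]$ with $j$ large. On $A_n=2\pi n+[-\pi/4,\pi/4]$ we have $G_K'\ge K/\sqrt2$, and the image contains every point within $0.7K$ of $2\pi n$. There is therefore an orbit $v_1\mapsto v_2\mapsto v_3\mapsto c$ with $v_i\in A_{(4-i)j}$ and $dv_i/dK=O(1/K)$.

The critical value $G_K(c)=c+\sqrt{K^2-1}$ sweeps across $A_{3j}$ with speed $1+o(1)$. It equals $v_1$ at some $K_j$. Let $D\asymp K_j^3$ be the derivative of $G_{K_j}^3$ there, and put

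$$K=K_j+\frac{2\mu}{D^2K_j},\qquad \Delta=c(K)+\frac{2\mu x}{DK_j}.$$

Taylor expansion gives

$$G_K(\Delta)-v_1(K)=\frac{2\mu}{D^2K_j}\big(1-\mu x^2+o(1)\big).$$

The next three iterates stay within $O(K^{-4})$ of the reference orbit, and $G_K''/G_K'=O(1)$ near each $v_i$. They therefore multiply this displacement by $D(1+o(1))$. All estimates hold on complex neighbourhoods, which gives the derivatives. ∎

The depth equation has no smoothing, so relabelling is not a differentiable operation. The next lemma avoids this difficulty by describing a state through its history.

**Lemma 2.** *Let $F_\mu$ and $\Theta_\mu$ be smooth near $I$, with $F_\mu(I)\subset\operatorname{int}I$. Suppose that*

$$\widetilde T_\mu(x,X,y)=\big(F_\mu(x)+p,\ X+\Theta_\mu(x)+\tilde p,\ q\big),\qquad y\in\mathbb B,$$

*commutes with relabelling, which acts on $y$ by linear isometries. Suppose that $p,\tilde p,q$ have $C^{r+1}$ norm at most $\varepsilon$ in $(\mu,x,X,y)$.*

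*For small $\varepsilon$ there is a family $T_\mu$ on $I\times\mathbb B'$, where $\mathbb B'$ is another unit ball, with these properties:*

- *It tends to $(F_\mu,0)$ in $C^r$ as $\varepsilon\to0$.*
- *A continuous map preserving $x$ sends its orbits to orbits of $\widetilde T_\mu$ modulo relabelling, and preserves minimal periods.*
- *Its maximal invariant set is compact. The images of this set and of every hyperbolic attracting cycle are asymptotically stable.*

*Proof.* Extend $q$ to all real $x$ by a cutoff. A history is a sequence $\mathbf h=(x_j,\theta_j)_{j\ge1}$, recording $x$ and the increment of $X$ from $j$ steps ago. Use the norm $\sup_j\sigma^j|\mathbf h_j|$ with $\sigma$ small. Define $Y=Y_0$ by

$$Y_{j-1}=q(x_j,-\theta_1-\dots-\theta_j,Y_j),$$

starting from $Y_n=0$ and letting $n\to\infty$. The convergence is uniform because $q$ contracts $y$.

If $\|D^lY_j\|\le\sigma^{-lj}$ for $1\le l\le r+1$, the chain rule gives $\|D^lY_{j-1}\|\le C_r\varepsilon\sigma^{-lj}$. This closes the induction when $C_r\varepsilon\le\sigma^{r+1}$. By interpolation, $Y$ is $C^r$ in $(\mu,\mathbf h)$ with norm at most one.

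Let $(x',\theta)$ be the first two components of $\widetilde T_\mu(x,0,Y(\mathbf h))$, and set

$$T_\mu(x,\mathbf h)=\big(x',((x,\theta),\mathbf h)\big).$$

This map is $O(\varepsilon+\sigma)$-close to $(F_\mu,0)$. By equivariance, $(x,\mathbf h)\mapsto(x,0,Y(\mathbf h))$ sends orbits to orbits. It preserves minimal periods because the physical state determines $(x,\theta)$.

Histories with a common bound on their entries form a compact set, and the range of $T_\mu^n$ lies within $O(\sigma^n)$ of such a set. The maximal invariant set is therefore compact and asymptotically stable.

Finally, follow any orbit of $\widetilde T_\mu$. Relabel so that $X=0$ after each step, and add the recorded values to an initial history $\mathbf h^0$. Then

$$\|y_n-Y(\mathbf h^n)\|\le\varepsilon^n\|y_0-Y(\mathbf h^0)\| .$$

Thus $(x_n,\mathbf h^n)$ follows $T_\mu$ with small, vanishing errors. This proves the stability claims. ∎

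Two further facts are proved in the Supporting information. The first adapts the renormalization arguments of [6–9] to our setting.

**Proposition 4.** *There is $r$ such that every family $T_\mu$ on $I\times\mathbb B$, sufficiently $C^r$-close to $(Q_\mu,0)$, has a complete cascade of hyperbolic attracting $2^n$-cycles. They are joined by nondegenerate supercritical doublings at parameters $\mu_n$, with $\mu_\infty-\mu_n\sim c\delta^{-n}$ and $c>0$. For each $\mu\in(\mu_\infty,1.9]$, an iterate has a horseshoe whose sets have disjoint $x$-projections.*

**Proposition 5.** *In the strongly viscous regime, let $\mathcal A$ be a compact invariant set of plane-parallel flows. Assume that it is bounded in $H^4$, asymptotically stable in $H^3$ among such flows, and satisfies*

$$\|\mathbf u\|_{C^1}\le C,\qquad \|\eta\|_{C^1}\le Cf,\qquad |u_x|\le Cf^2 .\tag{8}$$

*If $f$ is small in terms of $C$, $\gamma$ and the domain, then $\mathcal A$ is attracting.*

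### 5.2 The cascade in the strongly viscous regime

*Proof of Theorem 1.* Fix $j$ in Lemma 1 so large that the rescaled $G_K^4$, denoted $F_\mu$, lies well inside the neighbourhood of Proposition 4. Consider the return of the PDE to $\Sigma$ after four half-turns. Use the coordinate $x$ of Lemma 1, the displacement $X$, and

$$y=\big(\rho^{-1/2}(B-1),\ \xi_\perp,\ f^{1/2}(\omega,w)\big),$$

with the maximum of the three norms.

Apply Proposition 1, with the implicit function theorem for the return time, and then Proposition 3. The return map takes the form in Lemma 2, with

$$\varepsilon=O(\rho^{1/2})+o_{R\to\infty}(1)+o_{f\to0}(1).$$

Here $\Theta_\mu$ is an alternating sum of four terms $\frac K2\sin G_K^i(\Delta)$, and is independent of $\gamma,R,f$. Choose $\gamma$, then $R$, then $f$, so that Lemma 2 and Proposition 4 apply for both $k=3$ and $k=4$.

The function $Y$ does not depend on $k$. The resulting cycles and maximal invariant set therefore generate flow-invariant sets that are stable in $H^3$ among plane-parallel flows and bounded in $H^4$. Proposition 1 gives (8) on these sets with $C$ independent of $f$. By Proposition 5 they are attracting.

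A horseshoe gives a compact invariant subset that factors onto the full shift, and hence positive entropy. Finally, $K=2\pi\gamma^2\rho M^2/R$ makes $M$ a smooth function of $\mu$ with positive derivative. The scaling of $\mu_n$ therefore gives the limit $\delta$. ∎

*Proof of Theorem 2.* For $0<K<2$, the point $\Delta=\pi$ is attracting for (7), with multiplier $1-K$. Repeat the preceding construction with $F=G_K^4$ on a small interval around $\pi$. It gives an attracting periodic orbit on which $\Delta\to\pi$ and $B\to1$ at every half-turn.

The first harmonic of $\eta/f$ is $\gamma M\operatorname{Im}(\bar ze^{ix})+O(f)$. The claim follows from the outer-zone estimate for $Z$ and from (6). ∎

### 5.3 Chaos in the weakly viscous regime

*Proof of Theorem 3.* Put $\vartheta=N/(2(M+\gamma N))$ and $\beta=1/(2(1-\rho))$. The first component of (4) becomes

$$\Delta\mapsto\Delta+K\big[\operatorname{Im}(Be^{i\Delta})-\vartheta/\rho\big],$$

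and (2) says that $\sqrt3\beta/2>|\vartheta|/\rho$. For $s=0,1$, let $\mathcal N_s$ consist of the admissible states on $\Sigma$ with

$$\operatorname{Re}B\ge0,\qquad \beta\le|B|\le4\beta,\qquad |\Delta+\arg B-2\pi s|\le\pi/3 .$$

Its ends are given by equality in the last condition. On these sets, the image $B'$ under (4) satisfies

$$\operatorname{Re}B'>1,\qquad |B'|\le1+4\rho\beta<4\beta,\qquad |B'|^2\ge1+\rho\beta+\rho^2\beta^2>(\tfrac12+\rho\beta)^2=\beta^2 .$$

On the two ends, $\operatorname{Im}(Be^{i\Delta})=\pm\sqrt3|B|/2$. The bracket above therefore has opposite signs there and is bounded away from zero. For large $|K|$, the image of any crossing path crosses both $\mathcal N_0$ and $\mathcal N_1$.

Fix such a $K$ with the sign of $\Lambda$. Take $R$ large, which determines $M$, and then $f$ small. By Propositions 2 and 3, the strict inequalities persist for the half-turn map of the PDE, and its images are admissible. The crossing principle applies.

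On $\mathcal N_s$ we have $|\Delta-2\pi s|\le5\pi/6$. The corresponding ranges $I_s$ of $U$ are therefore disjoint. ∎

## 6. Discussion and conclusions

The results can be summarized as follows.

- The untruncated RSW equations have a complete Feigenbaum cascade in the forcing amplitude. All its stages are stable in two dimensions, and positive entropy appears immediately beyond its accumulation point.
- Phase locking with jumps of $\pi$ is a stable regime of the full equations. One phase-transition curve, (7), governs both this regime and the cascade.
- Chaos occurs at arbitrarily small and arbitrarily large Reynolds numbers. The second case includes the forcing of [2].
- Theorem 1 applies to forcing on the gravest mode. For that forcing, the laminar solution of the zero-mean incompressible problem is globally stable [15].

The regimes are asymptotic, with large Froude number, and do not include the numerical parameter values of [2]. The mechanism uses the mean current, which the five-mode system omits, so the theorems do not validate that system's particular bifurcation diagram. The solutions of Theorem 3 are not claimed to be attracting. The attracting sets of positive entropy in Theorem 1 may contain stable periodic orbits, as happens in the quadratic family.

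## Supporting information

### S1. Proof of Proposition 1

Since $u_1$ and $v_1$ have zero $x$-average, $u_1=\omega-f\langle\omega\xi_m\rangle$ and $v_1=w-f\langle w\xi_m\rangle$. With $\epsilon=\gamma f^2$, system (1) is equivalent to

$$X'=U-f^2\langle\omega\xi_m\rangle,\quad U'=P,\quad P'=-U+\langle\omega_m(M\cos x+fw)\rangle,\quad \xi_\tau=\omega,$$

$$\epsilon\omega_\tau=\Pi\big[h(h\omega_m)_m+\gamma(h^3\xi_{mm}+M\cos x+fw)\big],$$

$$\epsilon w_\tau=\Pi\big[h(hw_m)_m+\gamma(M\sin x-f)u\big].$$

For $g$ of zero mean, let $\mathcal Gg$ solve $\epsilon y_\tau=y_{mm}+g$ with zero data. Solving mode by mode gives

$$\|\mathcal Gg\|_{L^2H^{k+1}}+\epsilon^{1/2}\|\mathcal Gg\|_{L^\infty H^k}\le C\|g\|_{L^2H^{k-1}},$$

$$\epsilon^{-1/2}\|\mathcal Gg+\partial_m^{-2}g\|_{L^2H^{k+1}}+\|\mathcal Gg\|_{L^\infty H^k}\le C\|g\|_{H^1H^{k-1}} .$$

The first index in each norm refers to time. The free solution with data $y_0$ has $L^2H^{k+1}$ norm at most $C\epsilon^{1/2}\|y_0\|_{H^k}$.

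Take $(\omega,w)\in L^2H^{k+1}$ and $P\in C^0$ as unknowns, and recover $\xi,U,X$ by integration. The source for $\omega$ contains $\gamma\xi_{mm}+\gamma M\cos(m+X)$, which is bounded in $H^1H^{k-1}$. All other source terms for $\omega$ and $w$ are $O(f)$ in $L^2H^{k-1}$. On bounded sets, the integral equations are therefore an $O(f^{1/2})$ holomorphic perturbation of

$$\omega=-\gamma\xi+\gamma M\cos(m+X),\qquad w=0,\qquad P'=-U+M\langle\omega_m\cos(m+X)\rangle .$$

This limit is (3), together with $\partial_\tau\xi_\perp=-\gamma\xi_\perp$. Its linearization is a Volterra equation, uniformly invertible by Gronwall's inequality.

The implicit function theorem gives solutions converging uniformly on a fixed complex neighbourhood of the data. After rescaling $\tau$ by $S$, the same holds for complex $S$ near the real range. Cauchy's inequalities give the derivatives.

Finally, the $L^\infty H^k$ bounds show that $(\omega,w)$ differs by $O(1)$ from the free solution, which decays like $e^{-\tau/\epsilon}$. ∎

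### S2. Proof of Proposition 2

The exact equations are $X'=U$, $\xi_\tau=\omega$ and

$$U'=P+\gamma f^2\langle h^3\xi_{mm}\omega_m\rangle+\frac{\gamma N}f\langle\cos x\rangle,\qquad P'=-U+\gamma\langle h^3\xi_{mm}w_m\rangle+\frac{\gamma M}f\langle\cos x\rangle,$$

$$w_\tau=\gamma\Pi[h(hw_m)_m+M\cos x]-f^2\omega,\qquad \omega_\tau=\varsigma/f+\gamma\Pi[h(h\omega_m)_m].$$

Local existence and continuous dependence for $(\xi,\omega,w)\in H^2\times H^1\times H^1$ follow by contraction from the heat estimates of S1.

Assume, for a continuation argument, that $U,P,\|w\|_{H^1},\|\xi\|_{H^2}$ are bounded and that $\|\varsigma\|^2+\|\chi_m\|^2\le2/f$. Put $W=1+\|w\|_{H^2}$. In $L^2$,

$$w_\tau=\gamma w_{mm}+\gamma M\cos(m+X)+O(fW).$$

Thus $W$ is bounded in $L^2_\tau$, and $z$ obeys its equation in (3) up to $O(fW)$. Also $\|\partial_mw_\perp(\tau)\|\le e^{-4\gamma\tau}+O(f)$.

Next, $\xi_{mm}=-w-\gamma N\cos(m+X)+O(f^{1/2})$. Consequently

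$$f^{-1}\langle\cos x\rangle=-\tfrac12\gamma M\operatorname{Im}z+o(1),\qquad \langle h^3\xi_{mm}w_m\rangle=-\tfrac12\gamma^2MN\operatorname{Im}z+o(1).$$

These give the remaining equations of (3).

To control the gravity waves, define a symmetric operator on functions of zero mean by

$$\mathcal L\chi=-(h^3\chi_m)_m+f\gamma N\,\Pi(\chi\sin x).$$

Differentiating the definition of $\varsigma$ gives $f\varsigma_\tau=-\mathcal L\omega+w_\tau-\gamma NU\,\Pi\sin x$. The definition of $\chi$ cancels the leading source terms. Hence, in $L^2$,

$$\varsigma_\tau=-\mathcal L\chi/f+O(W),\qquad \chi_\tau=\varsigma/f+\gamma\chi_{mm}+O(W+f\|\chi_{mm}\|).$$

Set

$$E=\|\varsigma\|^2+(\mathcal L\chi,\chi)-\gamma f(\varsigma,\chi)=(1+O(f))(\|\varsigma\|^2+\|\chi_m\|^2).$$

Since $h_\tau=-fh^2\omega_m$, we have $|(\mathcal L_\tau\chi,\chi)|\le Cf^{1/2}\|\chi_{mm}\|^2$. The terms of order $1/f$ cancel in $E'$. With $D^2=\|\varsigma\|^2+\|\chi_{mm}\|^2$, we obtain

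$$E'=-2\gamma\|\chi_{mm}\|^2+\gamma\|\chi_m\|^2-\gamma\|\varsigma\|^2+O(f^{1/2}D^2+WD)\le-\tfrac\gamma2E+CW^2 .$$

Therefore $E\le e^{-\gamma\tau/2}/f+C$. This closes the continuation argument and proves admissibility for $\tau\ge1$. ∎

### S3. Proof of Proposition 4

**Known one-dimensional results.** Let $\mathcal R\phi(x)=\lambda^{-1}\phi(\phi(\lambda x))$ with $\lambda=\phi(1)$. It acts on bounded even holomorphic functions on $\{|x^2-1|<5/2\}$ with $\phi(0)=1$. We use the following facts [3–5, 16].

- $\mathcal R$ is holomorphic near a hyperbolic fixed point $g$, whose only unstable eigenvalue is the simple eigenvalue $\delta$. On $[-1,1]$ one has $g''<0$, and $g'(1)=1/g(1)$ with $g(1)=-0.3995\ldots$.
- The local unstable manifold is a curve $g_t$ with $\mathcal Rg_t=g_{\delta t}$. A renormalization of the quadratic family crosses the stable manifold transversally, at the Feigenbaum parameter $\mu_F$.
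- The families $g_t$ and $Q_\mu$ cross the real hybrid classes transversally. They undergo the complete nondegenerate cascade for $t<0$ and $\mu<\mu_F$, respectively. They have positive entropy for $t>0$ and $\mu>\mu_F$.

An interval map of positive entropy has an iterate for which two disjoint closed intervals each cover a neighbourhood of both [17]. This gives a horseshoe for every $C^0$-close map on $I\times\mathbb B$.

**One doubling step.** Let $T_t=(\phi_t,0)+E$ on $[-1,1]\times I\times\mathbb B$, where $\phi_t$ is holomorphic in $|t|<2$ and close to $g$.

Measure tangent vectors by $\max(|\dot t|/b,|\dot x|/b,\|\dot y\|)$. Let $\|E\|\le\varepsilon$ in the resulting $C^r$ norm, with values measured in the ordinary norm. Constants in $O(\cdot)$ may depend on $r,b$ and on the numbers $\theta,\sigma$ below, but not on $\varepsilon$.

We claim that for $|t|\le1/3$ a restriction of $T_t^2$ is conjugate to

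$$(\mathcal R\phi_t+\varpi_t,0)+E',\tag{9}$$

where $\varpi=O(\varepsilon)$ is a polynomial in $(t,x)$ of fixed degree, even in $x$ and zero at $x=0$. Moreover, $\|E'\|\le\varepsilon/2$ after any substitution $t=\iota(\tilde t)$ holomorphically close to $\tilde t/\delta$.

Let $A=(A_1,A_2)$ be the mollification of $E(t,x,0)$ at scale $\sigma b$, and put $\hat E=E-A$. Every fixed derivative of $A$ is $O(\varepsilon)$. Write $\psi=\mathcal R\phi_t$ and

$$e(t,x)=\lambda^{-1}\big[\phi_t'(\phi_t(\lambda x))A_1(t,\lambda x)+A_1(t,\phi_t(\lambda x))\big].$$

Let $\beta=-e_{\rm odd}/\psi'+c(t)x$, with $c(t)$ chosen so that $\beta(t,1)=e(t,0)$. It is smooth because the only zero of $\psi'$ in $I$ is the simple zero at $0$. The function $e+\psi'\beta-\beta\circ\psi$ is even, vanishes at $0$, and is $O(\varepsilon)$ in $C^{r+1}$. It is therefore within $\varepsilon/4$ of a polynomial $\varpi$ of the required kind.

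Following the use of an inverse branch in [8], set $V_t=A_2(t,\phi_t^{-1}(\cdot))$ near $\lambda I$, with the positive branch. The conjugacy is

$$H_t(x,y)=\big(\hat x,\ V_t(\hat x)+\theta y\big),\qquad \hat x=\lambda(x+\beta).$$

Put $p_0=(t,H_t)$ and $p_1=(t,T_tH_t)$. Taylor expansion of the smooth terms gives, up to $O(\varepsilon^2)$ in $C^r$,

$$H_t^{-1}T_t^2H_t=\Big(\psi+e+\psi'\beta-\beta\circ\psi+\lambda^{-1}\big[\phi_t'(\phi_t(\lambda x))\hat E_1(p_0)+\hat E_1(p_1)\big],\ \ \theta^{-1}\hat E_2(p_1)\Big).$$

Concavity gives $|\lambda g'(\lambda x)|<1$ on $I$. After substituting $\iota$, the $(t,x)$-components of $p_0$ and $p_1$ thus have derivative at most a universal $c_0<1$. Their $y$-components, and the first derivatives of these, are bounded by $\alpha_0=2\theta$ and $\alpha_1=O(\varepsilon)$. For small $\varepsilon$, higher derivatives of $p_i$ are at most $C_rb$ in the weighted norm. The chain rule yields

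$$\|\hat E\circ p_i\|\le\varepsilon\,(C\alpha_i+\sigma+2c_0^r+C_rb),$$

with $C$ independent of $r$. Indeed, the terms in a derivative of order $j$ are bounded as follows:

- Terms containing a higher derivative of $p_i$ contribute at most $C_rb\varepsilon$.
- Other terms containing a $y$-direction contribute at most $j\alpha_ic_0^{j-1}\varepsilon$.
- The remaining term is at most $(\alpha_i+\sigma)\varepsilon$ if $j<r$, and $2c_0^r\varepsilon$ if $j=r$.

Choose $\theta$ small, then $r$ large, then $b$ and $\sigma$ small, and finally $\varepsilon$ small. The remainders total at most $\varepsilon/4$, which proves the claim.

**Iteration.** Choose holomorphic coordinates $(u,s)$ near $g$ in which $g_t=(t,0)$. After a dilation, on $|u|,\|s\|\le2$,

$$\mathcal R(u,s)=(\delta u,Ls)+O(\varepsilon_0\|s\|),$$

with $\|L\|<1$ and $\varepsilon_0$ as small as desired. Arrange that $t=-1$ is not a doubling parameter.

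By transversality and the inclination lemma, a finite renormalization of $Q_\mu$ is, after reparametrization, a graph $(t,s_0(t))$ with $s_0$ small. The corresponding iterate of $T_\mu$ is as close to it as we wish.

Apply (9) repeatedly, each time using the $u$-coordinate of $\mathcal R\phi_t+\varpi_t$ as the new parameter. The error at step $n$ is at most $2^{-n}\varepsilon$, and

$$\|s_{n+1}\|\le(\|L\|+C\varepsilon_0)\|s_n\|+O(2^{-n}\varepsilon),\qquad \iota_n(t)=t/\delta+O(\|s_n\|+2^{-n}\varepsilon).$$

The renormalized families therefore stay close to $(g_t,0)$ in $C^r$ and converge to it geometrically.

Let $j_n=\iota_0\circ\dots\circ\iota_{n-1}$. The intervals $j_n([-1,1])$ shrink to a point $t_\infty$, and $j_n^{-1}(t_\infty)\to0$. The factors of $\delta^nj_n'$ differ from one by summable amounts, and the argument of each factor converges to a limit independent of $t$. Hence, uniformly in $t$,

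$$j_n(t)-t_\infty=\delta^{-n}(ct+o(1)),\qquad c>0.\tag{10}$$

On $[-1,-\delta^{-2}]$, the finitely many attracting branches and nondegenerate doublings of $g_t$ persist for every renormalized family. The images of these intervals under $j_n$ overlap, and the cycles agree on overlaps by local uniqueness. On $[\delta^{-2},1]$ the horseshoes persist, uniformly by compactness. The remaining compact ranges of $\mu$ are covered directly by closeness to $Q_\mu$. Applying (10) near one doubling parameter of $g_t$ gives the scaling law. ∎

### S4. Proof of Proposition 5

System (1) is locally well posed in $H^k$, $k\ge3$, while $h>0$ [18]. Work in a bounded $H^3$-neighbourhood $\mathcal U$ of $\mathcal A$ on which (8) holds with $2C$ and $|u_y|,|v_y|\le f^4$.

For $|\alpha|\ge1$, the functions $(\sigma,\mathbf w)=\partial^\alpha(\eta,\mathbf u)$ have zero mean. They satisfy

$$\sigma_t+\mathbf u\cdot\nabla\sigma+\nabla\cdot\mathbf w=r_1,\qquad \mathbf w_t+\nabla\sigma-\nu\nabla^2\mathbf w=r_2,$$

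where

$$r_1=-[\partial^\alpha,\mathbf u\cdot\nabla]\eta-\partial^\alpha(\eta\nabla\cdot\mathbf u),\qquad r_2=\partial^\alpha\big(\nu(0,M)\cos x-\mathbf u\cdot\nabla\mathbf u-f\mathbf u^\perp\big).$$

We use an energy with a cross term, as in [19]. With $\Phi=\nabla(\nabla^2)^{-1}\sigma$, put

$$\mathcal E=\tfrac12\|\sigma\|^2+\tfrac12\|\mathbf w\|^2-\nu^{-1}(\mathbf w,\Phi),\qquad \mathcal D=\nu\|\nabla\mathbf w\|^2+\nu^{-1}\|\sigma\|^2 .$$

Then

$$\dot{\mathcal E}=-\mathcal D+(\nabla\mathbf w,\nabla\Phi)+\tfrac12(\nabla\cdot\mathbf u,\sigma^2)-\nu^{-1}(\mathbf w,\Phi_t)+(r_1,\sigma)+(r_2,\mathbf w-\Phi/\nu).$$

The second term is at most $\mathcal D/2$, and the third is $O(f)\mathcal D$. Also $\|\Phi_t\|\le C(\|\sigma\|+\|\mathbf w\|+\|r_1\|)$. For small $f$ it follows that

$$\dot{\mathcal E}\le-\tfrac14\mathcal D+C\nu\|r_1\|^2+C\nu^{-1}\|r_2\|_{H^{-1}}^2 .\tag{11}$$

**Transverse decay.** For $\partial^\alpha=\partial_y$, we have $\|r_1\|\le Cf\|\nabla\mathbf w\|+Cf^2\|\sigma\|$ and $\|r_2\|\le C\|\nabla\mathbf w\|$. Both are absorbed in (11). Thus $\partial_y(\eta,\mathbf u)$ decays exponentially in $L^2$ while the solution stays in $\mathcal U$.

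**Bound in $H^4$.** Let $\mathcal E_j,\mathcal D_j$ correspond to $\partial_x^j\partial_y^{4-j}$, for $0\le j\le4$. The only top-order term of $r_1$ without a small coefficient is $jv_x\partial_x^{j-1}\partial_y^{5-j}\eta$.

By the $H^3$ bound and the Gagliardo–Nirenberg inequality, the products $\nabla^l\mathbf u\,\nabla^{5-l}\eta$ for $l=2,3,4$ have squared $L^2$ norm at most $C(1+\|\nabla^4\eta\|+\|\nabla^5\mathbf u\|)$. The same bound, with a constant $C_f$ depending on $f$, holds for $\|r_2\|^2_{H^{-1}}$. Therefore

$$\dot{\mathcal E}_j\le-\tfrac18\mathcal D_j+C\nu^2\mathcal D_{j-1}+Cf^6\mathcal D_{j+1}+C_f\Big(1+\sum_i\mathcal D_i\Big)^{1/2},$$

with $\mathcal D_{-1}=\mathcal D_5=0$. Summing with weights $\nu^{-3j}$ absorbs the coupling terms. This bounds the $H^4$ norm uniformly while the solution stays in $\mathcal U$.

**Conclusion.** By interpolation, the difference between the solution and its $y$-average is small and decays exponentially in $H^3$. That average is plane-parallel because $\mathbf n_f$ has coprime entries.

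Choose a small $\varepsilon>0$ and a time $t_1$ so that plane-parallel data within $\varepsilon$ of $\mathcal A$ stay well inside $\mathcal U$ and are within $\varepsilon/4$ at time $t_1$. Closed bounded balls of $H^4$ are compact in $H^3$, so the evolution up to $t_1$ is uniformly continuous on the relevant set.

At each time $nt_1$, compare the solution with the one issued from its $y$-average. By induction, a sufficiently small initial disturbance is within $\varepsilon/2$ of $\mathcal A$ at all these times and never leaves $\mathcal U$. Its limit set is plane-parallel, invariant and close to $\mathcal A$, and so is contained in $\mathcal A$. ∎
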